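\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\D}{\mathscr D}
\newcommand{\vp}{\varepsilon}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\iw}{\mathsf a}

\begin{document}

\title{Free lattices and Dixmier's problem\\ for linear locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a unitarizable locally compact group cannot contain a non-abelian free group as a lattice. This answers a question of Caprace and Monod. We also show that no closed cocompact subgroup of a unitarizable group has an action of general type on a tree, and that unitarizability passes to closed normal subgroups. Combined with the recent solution of the discrete case, these results settle Dixmier's problem for linear groups: a locally compact group whose finite dimensional representations over local fields separate points is unitarizable if and only if it is amenable. The same holds for all real and $p$-adic Lie groups and for all elementary totally disconnected groups. The problem for arbitrary locally compact groups is not settled here.
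\end{abstract}

A representation $\pi$ of a locally compact group $G$ on a Hilbert space is uniformly bounded if
$$|\pi|=\sup\nolimits_{g\in G}\|\pi(g)\|<\infty .$$
The group is called unitarizable if each such representation is similar to a unitary one, or equivalently preserves an equivalent Hilbert norm. Day \cite{Day} and Dixmier \cite{Dix} proved in 1950 that amenable groups are unitarizable, and Dixmier asked about the converse. The first non-unitarizable group to be found was $SL_2(\mathbb R)$ \cite{EM,KS}. We refer to \cite{Pi} for the later history. For discrete groups the converse has recently been proved in \cite{OAI}; see also \cite{Al}.

One would like to transfer this information from discrete subgroups to the ambient group. A uniformly bounded representation of a closed subgroup $H$ can always be induced to $G$. However, an operator that unitarizes the induced representation need not respect its decomposition over $G/H$, and when $H$ is not open there is no evident way back to $H$. Caprace and Monod \cite[Problems 8.4 and 8.5]{CM} thus ask three questions about a unitarizable totally disconnected group. Are its closed subgroups unitarizable? Can it contain a discrete non-abelian free subgroup? Can it contain one as a lattice? We answer the last question in full generality. We answer the other two, together with Dixmier's problem itself, for a large class of groups that includes all linear ones.

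Here is a description of the contents. In \S\ref{bg} we set up induction for uniformly bounded representations. In \S\ref{nor} we show that unitarizability passes to closed subgroups with an open normalizer (Theorem \ref{tnor}). In \S\ref{rig} we find a substitute that is valid for every closed subgroup: two uniformly close unitary representations of $H$ become equivalent after induction to a unitarizable group.

In \S\ref{tree} we apply this to a subgroup $H$ acting on a tree. We show that $L_2(G/H)$ is weakly contained in the sum of the representations $L_2(G/H_x)$, where the $H_x$ are the vertex stabilizers (Theorem \ref{ttree}). This excludes free lattices (Corollary \ref{clat}). It also excludes cocompact subgroups with an action of general type, whatever the stabilizers (Theorem \ref{tcoc}).

In \S\ref{sim} we apply the last result to parabolic subgroups of simple algebraic groups. In \S\ref{lin} we solve Dixmier's problem for linear, locally linear and elementary groups (Theorem \ref{tmain}), and we explain what remains open. Only that section uses \cite{OAI}.

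Among earlier results for non-discrete groups, Gheysens and Monod \cite{GM} characterized the amenability of $G$ by the unitarizability of certain extensions of $G$. Closest to \S\ref{tree} is the work of Vergara \cite{Ve}, who showed that a unitarizable discrete group with the $M_d$-approximation property for all $d$ is amenable, and who verified this property by means of the same families of representations that we use. Battseren \cite{Ba} showed that the property passes from a lattice to the ambient second countable group. A locally compact version of Vergara's theorem should therefore give another route to the statement on free lattices. Our argument uses no approximation property. It allows non-amenable stabilizers, and subgroups for which $G/H$ has no invariant measure, as is needed in \S\ref{sim}.

All groups are locally compact and Hausdorff, with no countability assumption. Representations on Hilbert spaces are strongly continuous. We write u.b.\ for uniformly bounded. We denote by $1_G$ the trivial representation, by $\lambda_G$ the regular one, and by $\lambda_{G/H}$ the quasi-regular one on $L_2(G/H)$. Weak containment is denoted by $\prec$.

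\section{Background on induced representations}\label{bg}

We begin with the usual uniformity principle (see \cite{Pi}).

\begin{lem}\label{lunif}
Let $G$ be unitarizable. There is a constant $\kappa\ge1$ with the following property. If $|\pi|\le2$, then any closed $\pi$-invariant subspace is the range of a projection $P$ that commutes with $\pi$ and satisfies $\|1-P\|\le\kappa$.
\end{lem}

\begin{proof}
There is a $\kappa$ such that any $\pi$ with $|\pi|\le 2$ preserves a Hilbert norm lying between $\|\cdot\|$ and $\kappa\|\cdot\|$. Indeed, otherwise a direct sum of counterexamples for $\kappa=1,2,\dots$ would not be unitarizable. We take for $P$ the orthogonal projection relative to that norm.
\end{proof}

Let $H\subset G$ be a closed subgroup. We use left Haar measures, and modular functions are defined by $\int F(gx)\,dg=\Delta_G(x)^{-1}\int F(g)\,dg$. We set $\delta(h)=\Delta_H(h)/\Delta_G(h)$ for $h\in H$.

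A Bruhat function is a continuous function $\beta:G\to[0,\infty)$ such that $\int_H\beta(gh)\,dh=1$ for all $g$, and such that $\operatorname{supp}\beta\cap CH$ is compact for every compact $C\subset G$. Such functions exist (see \cite[\S8.1]{RS}). They form a convex set that is invariant under left translations. Hence for any compact subset of $G$ there is a Bruhat function that is strictly positive on it. We fix one with $\beta(e)>0$.

Let $\pi$ be a u.b.\ representation of $H$ on $\cH$. We denote by $\cF_\pi$ the space of continuous functions $f:G\to\cH$ that vanish outside $CH$ for some compact $C$ and satisfy
\begin{equation}\label{eeq}
f(gh)=\delta(h)^{1/2}\pi(h)^{-1}f(g)\qquad(g\in G,\ h\in H).
\end{equation}
We set
$$\|f\|^2=\int_G\beta(g)\|f(g)\|^2\,dg .$$

\begin{lem}\label{lbr}
For any Bruhat function $\beta'$ and any $f\in\cF_\pi$ we have
$$\int_G\beta'(g)\|f(g)\|^2\,dg\le|\pi|^2\|f\|^2 .$$
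\end{lem}

\begin{proof}
We insert $1=\int_H\beta(gh)\,dh$ in the left hand side and replace $g$ by $gh^{-1}$. By \eqref{eeq} it becomes
$$\int_G\int_H\beta(g)\,\beta'(gh^{-1})\,\Delta_H(h)^{-1}\,\|\pi(h)f(g)\|^2\,dh\,dg .$$
It remains to note that $\int_H\beta'(gh^{-1})\Delta_H(h)^{-1}dh=\int_H\beta'(gh)\,dh=1$.
\end{proof}

In particular, for each compact $C\subset G$ there is a constant $c_C$ such that
\begin{equation}\label{eloc}
\int_C\|f(g)\|^2\,dg\le c_C\|f\|^2\qquad(f\in\cF_\pi).
\end{equation}
Thus $\|\cdot\|$ is a norm on $\cF_\pi$. We denote the completion by $E_\pi$. It is a closed subspace of $L_2(G,\beta\,dg;\cH)$.

By Lemma \ref{lbr}, applied to the translates of $\beta$, the left translations $f\mapsto f(x^{-1}\,\cdot)$ have norm at most $|\pi|$. They depend continuously on $x$ for each $f\in\cF_\pi$. They therefore define a representation $\Ind\pi$ of $G$ on $E_\pi$, and
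\begin{equation}\label{eind}
|\Ind\pi|\le|\pi| .
\end{equation}

\begin{rem}\label{rden}
For $a\in C_c(G)$ and $\xi\in\cH$ the function
$$g\mapsto\int_H\delta(h)^{-1/2}a(gh)\pi(h)\xi\,dh$$
belongs to $\cF_\pi$. Letting $a_{|H}$ run through an approximate identity, we see that $\{f(e)\mid f\in\cF_\pi\}$ is dense in $\cH$.
\end{rem}

\begin{rem}\label{rstd}
For unitary $\pi$ we recover the usual induced representation (see \cite[Ch.~6]{Fo}), and $\Ind 1_H=\lambda_{G/H}$. We will use the following standard facts, for which we refer to \cite[Appendices E--G]{BHV}. Unitary induction commutes with direct sums, can be performed in stages, and preserves weak containment. If $\sigma\prec\sigma'$ then $\|\sigma(\mu)\|\le\|\sigma'(\mu)\|$ for all $\mu\in C_c(G)$. We have $1_G\prec\sigma$ if and only if $\sigma$ has almost invariant vectors. Finally, $G$ is amenable if and only if $1_G\prec\lambda_G$.
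\end{rem}

\section{Normal subgroups}\label{nor}

It is clear that quotients of a unitarizable group are unitarizable. The case of open subgroups is handled by the familiar argument from the discrete theory. For a normal subgroup the fibre over the identity coset may have measure zero, but we can still localize an invariant inner product at that fibre.

\begin{thm}\label{tnor}
Let $G$ be unitarizable and let $H$ be a closed subgroup whose normalizer is open. Then $H$ is unitarizable.
\end{thm}

\begin{proof}
It suffices to treat separately the case where $H$ is open and the case where $H$ is normal. In both cases $\delta=1$. Let $\pi$ be a u.b.\ representation of $H$ on $\cH$ and let $\Pi=\Ind\pi$. By \eqref{eind} there is a $\Pi$-invariant inner product $[\cdot,\cdot]$ on $E_\pi$ that is equivalent to the original one. By \eqref{eeq} we have
\begin{equation}\label{eev}
(\Pi(h)f)(e)=\pi(h)f(e)\qquad(h\in H,\ f\in\cF_\pi).
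\end{equation}

Assume that $H$ is open. The functions supported in $H$ form a $\Pi(H)$-invariant subspace, which $f\mapsto f(e)$ maps isomorphically onto $\cH$. By \eqref{eev}, the restriction of $[\cdot,\cdot]$ to this subspace unitarizes $\pi$.

Now assume that $H$ is normal. For $f\in\cF_\pi$ the function $\beta\|f(\cdot)\|^2$ is in $C_c(G)$, so
$$w_f(gH)=\int_H\beta(gh)\|f(gh)\|^2\,dh$$
is continuous on $G/H$. Moreover
\begin{equation}\label{ew}
|\pi|^{-2}\|f(e)\|^2\le w_f(eH)\le|\pi|^2\|f(e)\|^2 .
\end{equation}
Choose a net $(u_i)$ in $C_c(G/H)$, of unit norm in $L_2(G/H)$, whose supports shrink to $eH$. Then $u_if\in\cF_\pi$, and Weil's integration formula gives
$$\|u_if\|^2=\int_{G/H}|u_i|^2w_f\longrightarrow w_f(eH).$$
Let $\mathcal U$ be an ultrafilter refining the net and put
$$B(f,f')=\lim\nolimits_{\mathcal U}\,[u_if,u_if'] .$$
By \eqref{ew}, $B(f,f)$ is equivalent to $\|f(e)\|^2$, with constants independent of $f$. Hence $B(f,f')$ depends only on $f(e)$ and $f'(e)$. By Remark \ref{rden} it defines an equivalent inner product on $\cH$.

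Since $H$ acts trivially on $G/H$, multiplication by $u_i$ commutes with $\Pi(H)$. So $B$ is $\Pi(H)$-invariant. By \eqref{eev} the new inner product on $\cH$ is $\pi$-invariant.
\end{proof}

\section{Rigidity of induced representations}\label{rig}

The uniform distance between representations was studied by Burger, Ozawa and Thom \cite{BOT} in connection with deformation rigidity. The next proof adapts to induction a device familiar from the perturbation theory of operator algebras: the difference of two close representations, once rescaled, is a bounded derivation.

\begin{pro}\label{prig}
Let $G$ be unitarizable, let $\kappa$ be as in Lemma \ref{lunif}, and put $\vp=1/(2\kappa)$. Let $\pi,\pi'$ be unitary representations of a closed subgroup $H$ on the same space $\cH$, such that
$$\sup\nolimits_{h\in H}\|\pi(h)-\pi'(h)\|\le\vp .$$
Then $\Ind\pi$ and $\Ind\pi'$ are unitarily equivalent.
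\end{pro}

\begin{proof}
Let $\Sigma$ be the representation $\pi\oplus\pi'$ on the space $\cH\oplus\cH$ equipped with the Hilbert norm
$$\|(\xi,\eta)\|^2=\vp^{-2}\|\xi-\eta\|^2+\|\eta\|^2 .$$
Since $\|\pi(h)\xi-\pi'(h)\eta\|\le\|\xi-\eta\|+\vp\|\eta\|$, we have $|\Sigma|\le2$. Hence $|\Ind\Sigma|\le 2$. The representation $\Ind\Sigma$ is $\Ind\pi\oplus\Ind\pi'$, acting on $E_\pi\oplus E_{\pi'}$ with the norm
$$\|(f,f')\|^2=\vp^{-2}\|f-f'\|^2+\|f'\|^2 .$$
Here the difference $f-f'$ is taken in $L_2(G,\beta\,dg;\cH)$.

By Lemma \ref{lunif} there is an equivariant projection $P$ onto $E_\pi\oplus0$ with $\|1-P\|\le\kappa$. We have
$$(1-P)(f,f')=(Sf',f')$$
for some bounded operator $S:E_{\pi'}\to E_\pi$ that intertwines $\Ind\pi'$ with $\Ind\pi$. We claim that $S$ is bounded below.

Given $f'\in\cF_{\pi'}$, we define
$$f(g)=\int_H\beta(gh)\,\pi(h)\pi'(h)^{-1}f'(g)\,dh .$$
The left invariance of $dh$ shows that $f$ satisfies \eqref{eeq}, so $f\in\cF_\pi$. Also $\|f(g)-f'(g)\|\le\vp\|f'(g)\|$ for every $g$. Therefore $\|(f,f')\|\le\sqrt2\,\|f'\|$, and
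$$\|Sf'-f'\|\le\vp\,\|(1-P)(f,f')\|\le\sqrt2\,\vp\kappa\,\|f'\|=\|f'\|/\sqrt2 .$$
This proves the claim.

By polar decomposition, $\Ind\pi'$ is unitarily equivalent to a subrepresentation of $\Ind\pi$. The roles of $\pi$ and $\pi'$ can be exchanged, and the Schr\"oder--Bernstein theorem for unitary representations completes the proof.
\end{proof}

\section{Subgroups acting on trees}\label{tree}

Let $T$ be a tree, not necessarily locally finite, which we identify with its set of vertices. Let $H$ act on $T$ continuously, meaning that the vertex stabilizers $H_x$ are open. We denote by $\lambda_T$ the permutation representation on $\ell_2(T)$, by $(e_x)$ the canonical basis and by $d$ the distance. We fix a vertex $o$.

The following family goes back to Pytlik and Szwarc \cite{PS} for free groups, and to Pimsner \cite{Pim} and Valette \cite{Va} for trees. We include the short construction, in the form used by Guentner and Higson \cite{GH}. Its uniform continuity was exploited for free groups in \cite{BOT}.

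\begin{lem}\label{lpath}
There are unitary representations $\pi_r$ of $H$ on $\ell_2(T)$, $0\le r<1$, with $\pi_0=\lambda_T$ and
\begin{equation}\label{ecoef}
\langle\pi_r(h)e_o,e_o\rangle=r^{d(o,ho)},
\end{equation}
such that for each $r_0<1$ there is a constant $M$ for which
$$\sup\nolimits_{h\in H}\|\pi_r(h)-\pi_{r'}(h)\|\le M|r-r'|\qquad(0\le r,r'\le r_0).$$
\end{lem}

\begin{proof}
Let $z$ be complex with $|z|<1$ and let $w=\sqrt{1-z^2}$ (principal branch). For adjacent vertices $x,y$ we define an operator $c(x,y)$ by
$$c(x,y)e_x=we_x-ze_y,\qquad c(x,y)e_y=ze_x+we_y,$$
the other basis vectors being fixed. Then $c(y,x)=c(x,y)^{-1}$. For a geodesic $x_0,\dots,x_n$ we put
$$c(x_0,x_n)=c(x_0,x_1)\cdots c(x_{n-1},x_n).$$
Since $T$ is a tree, $c(x,y)c(y,u)=c(x,u)$ for all vertices $x,y,u$. Also $c(hx,hy)=\lambda_T(h)c(x,y)\lambda_T(h)^{-1}$. Thus
$$\pi_z(h)=c(o,ho)\lambda_T(h)$$
is multiplicative in $h$. It is unitary for real $z$, and $\pi_0=\lambda_T$.

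Along the geodesic $x_0,\dots,x_n$ put $v_j=z^je_{x_0}+w\sum_{i=1}^jz^{j-i}e_{x_i}$. An induction gives
$$c(x_0,x_n)e_{x_n}=v_n,\qquad c(x_0,x_n)e_{x_j}=wv_j-ze_{x_{j+1}}\quad(j<n).$$
The first formula yields \eqref{ecoef}. The two formulas show that the $(i,j)$ entry of $c(x_0,x_n)$ has modulus at most $2|z|^{j-i}$ if $i\le j$, has modulus at most $1$ if $i=j+1$, and vanishes otherwise. Off the geodesic the operator is the identity. Summing over the diagonals we find
$$\|\pi_z(h)\|\le1+2(1-|z|)^{-1}\qquad(h\in H).$$
Each $e_x$ is fixed by the open subgroup $H_o\cap H_x$, so $\pi_z$ is strongly continuous. Finally $z\mapsto\pi_z(h)$ is holomorphic, and Cauchy's estimate gives the Lipschitz bound, uniformly in $h$.
\end{proof}

\begin{thm}\label{ttree}
Let $G$ be unitarizable and let $H$ be a closed subgroup acting continuously on a tree $T$. Then
\begin{equation}\label{emain}
\lambda_{G/H}\prec\Ind\lambda_T\simeq\bigoplus\nolimits_x\lambda_{G/H_x},
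\end{equation}
where $x$ runs over representatives of the $H$-orbits in $T$. In particular, if the vertex stabilizers are amenable then $\lambda_{G/H}\prec\lambda_G$.
\end{thm}

\begin{proof}
Fix $r<1$. By Lemma \ref{lpath} we can subdivide $[0,r]$ so that Proposition \ref{prig} applies to any two consecutive parameters. Hence $\Ind\pi_r\simeq\Ind\lambda_T$.

Let $r_n\uparrow1$. By \eqref{ecoef}, $\|\pi_{r_n}(h)e_o-e_o\|\to0$ uniformly on compact subsets of $H$. Thus $1_H\prec\bigoplus_n\pi_{r_n}$, and after induction
$$\lambda_{G/H}\prec\bigoplus\nolimits_n\Ind\pi_{r_n}\prec\Ind\lambda_T .$$
The decomposition in \eqref{emain} is induction in stages. If $H_x$ is amenable, then inducing $1_{H_x}\prec\lambda_{H_x}$ gives $\lambda_{G/H_x}\prec\lambda_G$.
\end{proof}

We can now answer the question on lattices in \cite[Problem 8.5]{CM}.

\begin{cor}\label{clat}
Let $G$ be unitarizable. If some closed subgroup of finite covolume acts continuously on a tree with amenable vertex stabilizers, then $G$ is amenable. In particular, a unitarizable locally compact group cannot contain a non-abelian free group as a lattice.
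\end{cor}

\begin{proof}
If $H$ has finite covolume then $1_G$ is contained in $\lambda_{G/H}$. Hence $1_G\prec\lambda_G$ by Theorem \ref{ttree}. For the last assertion, recall that a free group acts freely on its Cayley tree, and that closed subgroups of amenable groups are amenable.
\end{proof}

For cocompact subgroups we can dispense both with the invariant measure and with the assumption on the stabilizers. For this we need a lemma. For cocompact lattices it is due to Margulis \cite[Ch.~III]{Ma}, and for $\pi=\lambda_H$ it is a form of the amenability criterion of Saloff-Coste and Woess \cite{SW}. The proof examines the case of equality in Herz's majorization principle.

\begin{lem}\label{lcoc}
Let $H$ be a closed cocompact subgroup of an arbitrary locally compact group $G$, and let $\pi$ be a unitary representation of $H$. If $\lambda_{G/H}\prec\Ind\pi$, then $1_H\prec\pi$.
\end{lem}

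\begin{proof}
We write $\Pi=\Ind\pi$ and $\sigma=\Ind1_H$. Choose a compact set $C$ with $G=CH$, and note that $\beta$ has compact support. Fix a compact set $Z\subset H$. Choose $\nu\ge0$ in $C_c(G)$ such that $\mu=\nu^**\nu$ is strictly positive on $Z\cup C^{-1}$. The operators $\Pi(\mu)$ and $\sigma(\mu)$ are positive, and by assumption
$$m:=\|\Pi(\mu)\|\ge\|\sigma(\mu)\|>0 .$$

Take unit vectors $f_n^0\in\cF_\pi$ with $\|\Pi(\mu)f_n^0-mf_n^0\|\to0$, and put $f_n=m^{-1}\Pi(\mu)f_n^0$. Then $\|f_n\|\to1$ and $\langle\Pi(\mu)f_n,f_n\rangle\to m$. We have
$$f_n(g)=m^{-1}\int_G\mu(gt)f_n^0(t^{-1})\,dt .$$
So $f_n\in\cF_\pi$, and by \eqref{eloc} the sequence $(f_n)$ is bounded and equicontinuous on compact sets.

Let $v_n(g)=\|f_n(g)\|$. Then $v_n\in\cF_{1_H}$ and $\|v_n\|=\|f_n\|$. By Ascoli's theorem we may assume that $(v_n)$ converges uniformly on $C$. By \eqref{eeq} it then converges uniformly on every compact set, to some $v\in\cF_{1_H}$ with $v\ge0$ and $\|v\|=1$. Consider the non-negative functions
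$$D_n(s,g)=v_n(s^{-1}g)\,v_n(g)-\re\langle f_n(s^{-1}g),f_n(g)\rangle .$$
We have
$$0\le\iint\mu(s)\beta(g)D_n(s,g)\,ds\,dg=\langle\sigma(\mu)v_n,v_n\rangle-\langle\Pi(\mu)f_n,f_n\rangle ,$$
and the right hand side tends to $\langle\sigma(\mu)v,v\rangle-m\le0$. So this limit is zero, which has two consequences.

First, $\sigma(\mu)v=mv$. Since $v\neq0$, there is $c\in C$ with $v(c)>0$. As $\mu(c^{-1})>0$, we obtain
$$m\,v(e)=\int\mu(s)v(s^{-1})\,ds>0 .$$

Second, by equicontinuity, $D_n\to0$ uniformly on compact subsets of the open set where $\mu(s)\beta(g)>0$. In particular this holds on $Z\times\{e\}$. For $h\in H$, \eqref{eeq} gives
$$D_n(h,e)=\tfrac12\,\delta(h)^{-1/2}\,\|\pi(h)f_n(e)-f_n(e)\|^2 .$$
Thus $\|\pi(h)f_n(e)-f_n(e)\|\to0$ uniformly on $Z$, while $\|f_n(e)\|\to v(e)>0$. Since $Z$ was arbitrary, $\pi$ has almost invariant vectors.
\end{proof}

An action on a tree is said to be of general type if there are two hyperbolic elements with no common fixed end. Equivalently, it preserves no vertex, no edge, no end and no pair of ends.

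\begin{thm}\label{tcoc}
Let $G$ be unitarizable. Then no closed cocompact subgroup of $G$ has a continuous action of general type on a tree.
\end{thm}

\begin{proof}
Let $H$ be a closed cocompact subgroup acting continuously on $T$. By Theorem \ref{ttree} and Lemma \ref{lcoc}, $\lambda_T$ has almost invariant vectors.

Suppose the action is of general type. By ping-pong, suitable powers of two hyperbolic elements generate a free group of rank two that acts freely on $T$. The restriction of $\lambda_T$ to this free group is a multiple of its regular representation, which has no almost invariant vectors. This is a contradiction.
\end{proof}

\begin{rem}
For instance, $G$ is not unitarizable if it has a cocompact lattice that maps onto a non-abelian free group. The same holds if it has a cocompact lattice of the form $A*_CB$ with $[A:C]\ge3$ and $[B:C]\ge2$. Nothing else is required of $A$, $B$ and $C$.
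\end{rem}

\section{Simple groups over local fields}\label{sim}

In \S\ref{lin} we will need to know that the non-compact simple groups over local fields are not unitarizable. The existence of u.b.\ representations for such groups is a classical subject, starting with \cite{EM,KS}. We give the arguments for completeness. In the non-archimedean case Theorem \ref{tcoc} applies directly, in every characteristic.

\begin{pro}\label{palg}
Let $k$ be a non-archimedean local field and let $\mathbf G$ be an absolutely simple, simply connected, isotropic $k$-group. Let $Z$ be the centre of $\mathbf G(k)$. Then $\mathbf G(k)/Z$ is not unitarizable.
\end{pro}

\begin{proof}
Let $\mathbf Q$ be a parabolic $k$-subgroup whose Levi factor has semisimple $k$-rank one. (If $\mathbf G$ has $k$-rank one, then $\mathbf Q=\mathbf G$.) The subgroup $\mathbf Q(k)$ is closed and cocompact, and it contains $Z$.

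The reduced Bruhat--Tits building of the Levi factor is a tree with all degrees at least $3$ (see \cite{Ti}). The group $\mathbf Q(k)$ acts continuously on this tree through the Levi factor. The action has hyperbolic elements and is doubly transitive on the ends, so it is of general type. Since $Z$ acts trivially, Theorem \ref{tcoc} applies to $\mathbf Q(k)/Z$.
\end{proof}

In the real case we rely on a theorem of Cowling \cite{Co}; see also \cite{ACD}. For an Iwasawa decomposition $KAN$ we write $g\in K\exp(\iw(g))N$, and we denote by $\rho$ the half-sum of the positive restricted roots, counted with multiplicities.

\begin{thm}[\cite{Co}]\label{tcow}
Let $L$ be a connected simple Lie group of real rank one with finite centre, with Iwasawa data $K_L,\iw_L,\rho_L$ and simple root $\alpha$. For complex $s$ with $|\re s|$ small enough, the spherical principal series with parameter $s\alpha$ can be realized as a u.b.\ representation $\pi_s$ on a Hilbert space. In particular, the $K_L$-fixed vectors of $\pi_s$ form a line $\mathbb C\xi$, and for a suitable vector $\eta$ we have
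\begin{equation}\label{esph}
\langle\pi_s(h)^{-1}\xi,\eta\rangle=\int_{K_L}e^{-(s\alpha+\rho_L)(\iw_L(hk))}\,dk\qquad(h\in L).
\end{equation}
\end{thm}

\begin{pro}\label{plie}
A connected non-compact simple Lie group $G$ with trivial centre is not unitarizable.
\end{pro}

\begin{proof}
Write $G=KAN$ and fix a simple restricted root $\alpha$. Let $H$ be the identity component of the standard parabolic subgroup whose Levi factor has $\alpha$ as its only simple root. Then $G=KH$ and $H=(K\cap H)AN$. The group $H$ maps onto a group $L$ as in Theorem \ref{tcow}, compatibly with the Iwasawa decompositions, and
$$\delta(h)^{1/2}=e^{-(\rho-\rho_L)(\iw(h))}\qquad(h\in H).$$

We view $\pi_s$ as a representation of $H$. The left $K$-invariant elements of $\cF_{\pi_s}$ are the multiples of the function $f$ given by $f(kh)=\delta(h)^{1/2}\pi_s(h)^{-1}\xi$. By \eqref{esph},
$$\langle f(g),\eta\rangle=\int_{K\cap H}e^{-(s\alpha+\rho)(\iw(gk))}\,dk .$$
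Let $\mu\ge0$ in $C_c(G)$ be symmetric and bi-$K$-invariant, with $\mu(e)>0$. Then $\mu*f$ is left $K$-invariant, so $\mu*f=\chi(s)f$ for some scalar $\chi(s)$. Evaluating at $e$ and pairing with $\eta$, we find
$$\chi(s)=\int_G\mu(g)\,e^{-(s\alpha+\rho)(\iw(g^{-1}))}\,dg .$$
This is an entire function of $s$ with $\chi''(0)>0$. It therefore takes non-real values arbitrarily close to $s=0$. For such an $s$, the image of the self-adjoint element $\mu$ under $\Ind\pi_s$ has a non-real eigenvalue. Hence $\Ind\pi_s$ is not unitarizable.
\end{proof}

\section{Linear and elementary groups}\label{lin}

We denote by $\D$ the class of locally compact groups for which Dixmier's problem has a positive answer, that is, those that are either amenable or not unitarizable. We will use the following theorem.

\begin{thm}[\cite{OAI}, see also \cite{Al}]\label{tdis}
Every discrete group belongs to $\D$.
\end{thm}

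Theorem \ref{tnor} gives $\D$ strong stability properties. The compactness argument in (iii) is that of Caprace and Monod \cite{CM2}.

\begin{pro}\label{pstab}
Each of the following conditions implies that $G\in\D$.
\begin{itemize}
\item[{\rm(i)}] There is a closed normal subgroup $N$ such that $N\in\D$ and $G/N\in\D$.
\item[{\rm(ii)}] $G$ is a directed union of open subgroups belonging to $\D$.
\item[{\rm(iii)}] There is a downward directed family $(N_i)$ of closed normal subgroups, with trivial intersection, such that $G/N_i\in\D$ for all $i$.
\end{itemize}
\end{pro}

\begin{proof}
In each case we assume that $G$ is unitarizable and we show that it is amenable.

(i) The quotient $G/N$ is unitarizable, and so is $N$ by Theorem \ref{tnor}. Thus both are amenable, and hence so is $G$.

(ii) The open subgroups in question are unitarizable, hence amenable. So is their union.

(iii) Each $G/N_i$ is amenable. Let $V$ be a compact symmetric neighbourhood of $e$ and let $O$ be the open subgroup that it generates. By compactness, some $N_i$ is disjoint from $V^3\setminus\operatorname{int}V$. Then
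$$W=N_i\cap\operatorname{int}V=N_i\cap V=N_i\cap V^3$$
is a compact open subgroup of $N_i$. It is normalized by $V$, and hence by $O$.

Now $W$ is compact, and $(O\cap N_i)/W$ is discrete. Moreover $O/(O\cap N_i)$ is an open subgroup of $G/N_i$, so it is amenable. By (i) and Theorem \ref{tdis}, $O\in\D$. Since $V$ was arbitrary, we conclude by (ii).
\end{proof}

The elementary groups of Wesolek \cite{We} form the smallest class of totally disconnected groups that contains the discrete and the profinite groups and is closed under extensions and under directed unions of open subgroups. As in \cite{CS}, we do not require second countability.

A group is called linear if it admits a continuous injective homomorphism into $GL_n(k)$ for some local field $k$, possibly archimedean. The image need not be closed. It is called locally linear if it has a linear open subgroup.

\begin{thm}[{\cite[Corollary 1.2]{CS}}]\label{tcs}
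A totally disconnected, locally linear group $G$ has closed normal subgroups $A\subset G_1\subset G_0\subset G$ such that $A$ and $G_0/G_1$ are elementary, $G/G_0$ is finite, and $G_1/A$ is a direct product of finitely many groups of the kind considered in Proposition \ref{palg}.
\end{thm}

We come to the conclusion.

\begin{thm}\label{tmain}
Let $G$ be a locally compact group with identity component $G^\circ$. Assume one of the following.
\begin{itemize}
\item[{\rm(a)}] $G/G^\circ$ is elementary.
\item[{\rm(b)}] $G/G^\circ$ is locally linear.
\item[{\rm(c)}] The continuous homomorphisms $G\to GL_n(k)$, where $n$ and the local field $k$ are allowed to vary, separate the points of $G$.
\end{itemize}
Then the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $G$ is unitarizable.
\item[{\rm(ii)}] $G$ is amenable.
\item[{\rm(iii)}] Every closed subgroup of $G$ is unitarizable.
\end{itemize}
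\end{thm}

\begin{proof}
The implication (ii) $\Rightarrow$ (iii) follows from the theorem of Day and Dixmier, and (iii) $\Rightarrow$ (i) is trivial. It remains to show that $G\in\D$. We use Proposition \ref{pstab}(i) repeatedly.

We first show that $G^\circ\in\D$. By the Gleason--Yamabe theorem, $G^\circ$ has a compact normal subgroup with a connected Lie group as quotient. Dividing further by the solvable radical and then by the centre, we reach a finite product of connected simple Lie groups with trivial centre. All the kernels involved are amenable. Each simple factor is either compact or covered by Proposition \ref{plie}. Hence $G^\circ\in\D$. In cases (a) and (b) we may therefore assume that $G$ is totally disconnected.

(a) The class $\D$ contains the compact groups, and it contains the discrete groups by Theorem \ref{tdis}. By parts (i) and (ii) of Proposition \ref{pstab}, it contains all elementary groups.

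(b) By (a) and Proposition \ref{palg}, each factor of the series in Theorem \ref{tcs} belongs to $\D$.

(c) Suppose first that $G$ is linear over $k$. If $k$ is non-archimedean, then $G$ is totally disconnected and (b) applies. If $k$ is archimedean, then $G$ has no small subgroups. It is thus a Lie group, so $G/G^\circ$ is discrete and (a) applies.

Next suppose that $G$ injects continuously into a product $GL_{n_1}(k_1)\times\dots\times GL_{n_m}(k_m)$. The kernel $N$ of the first coordinate injects into a shorter product, and $G/N$ is linear. By induction on $m$ we find that $G\in\D$.

In general, the kernels of the homomorphisms from $G$ into such finite products form a downward directed family with trivial intersection. We conclude by Proposition \ref{pstab}(iii).
\end{proof}

\begin{cor}
Unitarizability is equivalent to amenability for all real Lie groups, with any number of components, and for all $p$-adic Lie groups. The same holds for all closed subgroups of $GL_n(R)$, where $R$ is a local field or the ring of ad\`eles of a global field. In particular, a unitarizable group of any of these kinds has no discrete non-abelian free subgroup.
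\end{cor}

\begin{proof}
Real Lie groups satisfy (a). The $p$-adic Lie groups satisfy (b), by Ado's theorem. Closed subgroups of $GL_n(R)$ satisfy (c).
\end{proof}

\begin{rem}[What remains open]
We do not know whether every locally compact group belongs to $\D$. Nor do we settle, outside the classes above, the questions of \cite{CM} on arbitrary closed subgroups and on arbitrary discrete free subgroups. For a discrete free subgroup $F$ of a unitarizable group $G$, Theorem \ref{ttree} gives only $\lambda_{G/F}\prec\lambda_G$.

Our results do restrict where a counterexample could be found. By \cite{RW}, a compactly generated group has a finite series of closed normal subgroups whose factors are compact, discrete or chief. Chief factors are topologically characteristically simple, hence either connected or totally disconnected. So if a counterexample exists, Proposition \ref{pstab} and Theorem \ref{tmain} provide one that is totally disconnected and topologically characteristically simple. It can be neither elementary nor locally linear, and by Theorem \ref{tcoc} none of its closed cocompact subgroups has an action of general type on a tree.
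\end{rem}

\end{document}
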